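\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Solutions of the elliptic qKZB equations, term by term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper contains a short proof of the theorem of Felder, Tarasov and
Varchenko \cite[Theorems 22 and 24]{FTV}, which solves the elliptic quantum
Knizhnik--Zamolodchikov--Bernard (qKZB) equations for $sl_2$ by formal Jackson
integrals. These equations, due to Felder \cite{F}, read
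\[
\Psi(z+p\delta_j)=K_j(z)\Psi(z),\qquad j=1,\dots,n,
\]
where $\delta_j$ is the $j$th unit vector of $\C^n$. Here $\Psi(z)$ is a vector
valued function of a further variable $\lambda$, and $K_j$ is composed of
$n-1$ $R$-matrices and one shift of $\lambda$. The theorem exhibits an integrand,
depending on auxiliary variables $t_1,\dots,t_m$, which satisfies the equations
up to $p$-differences in these variables.

The proof rests on two observations. The integrand is a sum of terms, which
depend on an ordering of the points $z_1,\dots,z_n$. The first observation is
that the theta factors recording this ordering can be absorbed in the phase
function, where they become shifts by $p$. The behavior of each term under
$z_j\mapsto z_j+p$ can then be read off. The second is that the
$R$-matrices can be constructed by fixing the value of a single variable: this
kills one two-point weight function and turns the others into weight functions
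of one variable fewer.

The argument of \cite{FTV} uses a twisted action of the symmetric group, an
associative product of function spaces, a dimension formula, the triangularity
of a matrix of iterated residues, twisted shift operators applied under a
symmetrization, and the unitarity of the $R$-matrices. None of these is needed
here. Beyond basic properties of the theta function, the only result we quote is
that an elliptic function with at most one pole, counted with multiplicity, is
constant. The proof also gives the $p$-differences explicitly. It applies to all
highest weights and to every value of the parameter $\eta$, which is taken
generic in \cite[Proposition 30]{FTV}.

The definitions and the passage to symmetric theta functions come from
\cite{FTV}. So does the plan of combining an exchange relation with a cyclic
shift, which is standard for qKZ equations; see \cite{Re,TV,MT}. Recursions
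obtained by fixing one variable go back to Korepin \cite{Kor}, and were applied to
elliptic partition functions in \cite{M}. Our treatment of the $R$-matrix is also
close in spirit to Rosengren's treatment of elliptic $6j$-symbols \cite{Ro}.

Among later accounts, \cite{FTV2} takes the construction over from \cite{FTV},
and \cite{FRV} develops it for vector representations by means of shuffle
products. Konno \cite{Kon} obtains formal solutions for vector representations
of $sl_N$ from vertex operators.

We introduce the weight functions and the equations in Section \ref{sR}, and
state and prove the theorem in Section \ref{ssol}. Section \ref{sba}, which is not
needed for the theorem, obtains the Bethe eigenfunctions of \cite{FTV} in the same
way. The existence of the $R$-matrices is proved in Section \ref{sspec}.

\section{Weight functions, $R$-matrices and qKZB equations}\label{sR}

Fix $\tau,\eta,\Lambda_1,\dots,\Lambda_n\in\C$ with
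$\operatorname{Im}\tau>0$, and put $a_k=\eta\Lambda_k$. Let
$V_\Lambda=\bigoplus_{r\geq0}\C e_r$, with $he_r=(\Lambda-2r)e_r$, and let
$V=V_{\Lambda_1}\otimes\cdots\otimes V_{\Lambda_n}$. Superscripts in parentheses
indicate the factors on which an operator acts, and $V[0]$ is the kernel of
$\sum_kh^{(k)}$.

Jacobi's function $\theta$ is odd and entire. It vanishes exactly on
$\Z+\tau\Z$, to first order, and
\[
\theta(x+1)=-\theta(x),\qquad
\theta(x+\tau)=-e^{-2\pi\mathrm ix-\pi\mathrm i\tau}\theta(x).
\]
We say that a function has \emph{exponent} $\alpha$ in $x$ if it is $1$-periodic
in $x$ and is multiplied by $e^{-2\pi\mathrm i\alpha}$ under $x\mapsto x+\tau$.
Exponents add under multiplication, and $\theta(x+\alpha)/\theta(x+\beta)$ has
exponent $\alpha-\beta$. We write
\[
\phi_a(x)=\frac{\theta(x+a)}{\theta(x-a)},\qquad
u(t_1,\dots,t_m)=\prod_{i<i'}\frac{\theta(t_i-t_{i'}+2\eta)}{\theta(t_i-t_{i'})}.
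\]

\subsection{Weight functions}
Let $m\geq0$. A \emph{coloring} is a map $c:\{1,\dots,m\}\to\{1,\dots,n\}$. We
say that $t_i$ has color $c(i)$ and that $z_k$ has color $k$. Given $c$ and a
total order $\prec$ on the colors, put
\[
m_k=|c^{-1}(k)|,\qquad \mu_k=\Lambda_k-2m_k,\qquad
\lambda_k=\lambda-2\eta\sum_{l\prec k}\mu_l,\qquad
e_c=e_{m_1}\otimes\cdots\otimes e_{m_n}.
\]
Thus $h^{(k)}e_c=\mu_ke_c$. The factors of $V$ keep their places when $\prec$
changes.

\begin{definition}
The \emph{weight function} of the order $\prec$ is
$\omega^\prec(t,z,\lambda)=\sum_c\omega^\prec_c\,e_c$, where
\begin{gather}
\omega_c^\prec=u^{-1}\,Y_c^\prec
\prod_{i,l:\ l\prec c(i)}\phi_{a_l}(t_i-z_l)
\prod_{i,i':\ c(i)\prec c(i')}
\frac{\theta(t_i-t_{i'}+2\eta)}{\theta(t_i-t_{i'})},\label{w1}\\
Y_c^\prec=\prod_{k=1}^n\ \prod_{i:\ c(i)=k}
\frac{\theta(t_i-z_k-a_k+\lambda_k+2\eta m_k)}{\theta(t_i-z_k-a_k)}.\notag
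\end{gather}
For the usual order we omit the superscript.
\end{definition}

The coordinates of $\omega$ are the functions $\omega_{m_1,\dots,m_n}$ of
\cite[Section 3.3]{FTV}; the sets $I_k$ used there are the $c^{-1}(k)$.
Distributing $u^{-1}$ over the pairs $i<i'$ and using that $\theta$ is odd, we get
\begin{equation}\label{w2}
\omega_c^\prec=U_c\,Y_c^\prec
\prod_{i,l:\ l\prec c(i)}\phi_{a_l}(t_i-z_l)
\prod_{i<i':\ c(i')\prec c(i)}\phi_{-2\eta}(t_i-t_{i'}).
\end{equation}
Here $U_c$ is the product of $\theta(t_i-t_{i'})/\theta(t_i-t_{i'}+2\eta)$ over
the pairs $i<i'$ of equal color.

\begin{definition}
A meromorphic function $f(t_1,\dots,t_m)$ belongs to $\tilde F(z,\lambda)$ if it
has exponent $\lambda+4\eta i-2\eta$ in $t_i$ for every $i$, and becomes entire
after multiplication by
$\prod_{i<i'}\theta(t_i-t_{i'}+2\eta)\prod_{i,l}\theta(t_i-z_l-a_l)$.
\end{definition}

\begin{lemma}\label{lF}
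For all $z$ and $\lambda$, every term $\omega_c^\prec(\,\cdot\,,z,\lambda)$
belongs to $\tilde F(z,\lambda)$.
\end{lemma}

\begin{proof}
Each of the allowed denominators occurs at most once in \eqref{w2}, and there are
no others. If $c(i)=k$, then by \eqref{w1} the exponent of $u\,\omega_c^\prec$ in
$t_i$ is
\[
\lambda_k+2\eta m_k+2\sum_{l\prec k}a_l+2\eta\sum_{l\succ k}m_l
-2\eta\sum_{l\prec k}m_l=\lambda+2\eta m.
\]
It remains to subtract the exponent of $u$, which is $2\eta(m-i)-2\eta(i-1)$.
\end{proof}

\subsection{$R$-matrices}
For $n=2$ we denote the orders $1\prec2$ and $2\prec1$ by $12$ and $21$.

\begin{proposition}\label{pR}
There is a unique weight preserving endomorphism
$R_{\Lambda_1,\Lambda_2}(x,\lambda)$ of $V_{\Lambda_1}\otimes V_{\Lambda_2}$,
with matrix elements meromorphic in $(x,\lambda)\in\C^2$, such that for all
$m\geq0$
\begin{equation}\label{R}
R_{\Lambda_1,\Lambda_2}(z_1-z_2,\lambda)\,\omega^{12}(t,z,\lambda)
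=\omega^{21}(t,z,\lambda).
\end{equation}
\end{proposition}

We prove this in Section \ref{sspec}. Written in coordinates, \eqref{R} is the
definition of the \emph{$R$-matrix} in \cite[Section 3.4]{FTV}. Its
interpretation as an intertwiner for the elliptic quantum group \cite{FV} plays no
role below.

\begin{lemma}\label{lex}
Let $n$ be arbitrary. Suppose that $j$ immediately precedes $k$ in the order
$\prec$, and let $\prec'$ be obtained by interchanging them. Then
\[
R_{\Lambda_j,\Lambda_k}\Bigl(z_j-z_k,\lambda-2\eta\sum_{l\prec j}h^{(l)}\Bigr)^{(j,k)}
\,\omega^\prec=\omega^{\prec'}.
\]
\end{lemma}

\begin{proof}
Group the colorings according to the set $J=c^{-1}\{j,k\}$ and the restriction of
$c$ to its complement. Within a group the $m_l$ with $l\neq j,k$ are constant, and
so is $\lambda'=\lambda-2\eta\sum_{l\prec j}\mu_l$.

Take the factors of \eqref{w2}, including those inside $U_c$ and $Y_c^\prec$,
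whose $t$- and $z$-variables all have color $j$ or $k$. They form the term of
$\omega^{12}((t_i)_{i\in J},(z_j,z_k),\lambda')$ labeled by $c|_J$. For $\prec'$
they form the corresponding term of $\omega^{21}$. The product of the remaining
factors is the same for both orders and for all $c$ in the group. Indeed, a color
$l\neq j,k$ precedes both $j$ and $k$ or neither, and $\lambda_l$ involves
$\mu_j,\mu_k$ only through $\mu_j+\mu_k=\Lambda_j+\Lambda_k-2|J|$. So the identity
holds for the sum over each group, by \eqref{R}.
\end{proof}

\subsection{qKZB equations}
Fix $p\in\C$ and a color $j$. On $V[0]$-valued functions of $\lambda$ consider the
multiplication operators
\begin{gather*}
R_{j,k}=R_{\Lambda_j,\Lambda_k}
\Bigl(z_j-z_k,\lambda-2\eta\sum_{l<k,\ l\neq j}h^{(l)}\Bigr)^{(j,k)},\\
A_j(z)=R_{j,j-1}\cdots R_{j,1},\qquad B_j(z)=R_{j,n}\cdots R_{j,j+1},
\end{gather*}
and the shift $\Gamma_j:f(\lambda)e_c\mapsto f(\lambda-2\eta\mu_j)e_c$. The
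operator of the $j$th qKZB equation is
\[
K_j(z)=A_j(z+p\delta_j)\,\Gamma_j\,B_j(z).
\]
Let ``first'' and ``last'' be the orders obtained from the usual one by moving $j$
to the beginning and to the end, respectively.

\begin{corollary}\label{cAB}
We have $B_j(z)\,\omega=\omega^{\last}$ and $A_j(z)\,\omega^{\first}=\omega$.
\end{corollary}

\begin{proof}
By Lemma \ref{lex}, each successive factor $R_{j,k}$ moves $j$ one place to the
right, past $k$.
\end{proof}

\section{Solutions of the qKZB equations}\label{ssol}

In this section and the next, $\Lambda_1+\dots+\Lambda_n=2m$. Then
$\sum_k\mu_k=0$ for every coloring, and the weight functions take values in $V[0]$.

\subsection{The integral representation}
Let $\Phi_a$ be a \emph{phase function}, that is, a meromorphic solution of
\begin{equation}\label{phase}
\Phi_a(x+p)=\phi_a(x)\,\Phi_a(x),
\end{equation}
and let $\xi$ be an entire function of one variable. Put
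\begin{gather*}
\Phi(t,z)=\prod_{i,l}\Phi_{a_l}(t_i-z_l)\prod_{i<i'}\Phi_{-2\eta}(t_i-t_{i'}),\\
\Xi(t,z,\lambda)=\xi\Bigl(p\lambda-2\sum_la_lz_l+4\eta\sum_it_i\Bigr).
\end{gather*}

\begin{definition}
The space of \emph{cocycles} $E(z;\xi)$ is spanned by the functions
\[
t\mapsto\Phi(t,z)\,\Xi(t,z,\lambda)f(t),\qquad
\lambda\in\C,\quad f\in\tilde F(z,\lambda),
\]
and their translates by $p\Z^m$. The subspace of \emph{coboundaries} $DE(z;\xi)$
is spanned by the differences $g(\dots,t_i+p,\dots)-g(t)$ with $g\in E(z;\xi)$ and
$1\leq i\leq m$.
\end{definition}

By telescoping, $g(t+p\alpha)-g(t)$ is a coboundary for every cocycle $g$ and
every $\alpha\in\Z^m$.

\begin{thm}[Felder, Tarasov, Varchenko]\label{main}
The integrand $\Psi=\Phi\,\Xi\,\omega$, as a function of $t$, lies in
$E(z;\xi)\otimes V[0]$ for all $z$ and $\lambda$. For $j=1,\dots,n$,
\[
\Psi(t,z+p\delta_j,\lambda)\equiv\bigl(K_j(z)\Psi\bigr)(t,z,\lambda)
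\mod DE(z;\xi)\otimes V[0]
\]
at every $(z,\lambda)$ at which the $R$-matrices on the right are regular. In
particular, $\int\Psi\,Dt_1\cdots Dt_m$ is a formal Jackson integral solution: it
obeys the qKZB equations if $\int$ is treated as invariant under the shifts
$t_i\mapsto t_i+p$.
\end{thm}

\begin{remark}
We have corrected two misprints in the arXiv text of \cite{FTV}. The argument of
$\xi$ in the definition of the cocycles must be the one in the integrand, and $j$
runs up to $n$ rather than $m$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}
Put $\Psi_c^\prec=\Phi\,\Xi\,\omega_c^\prec$. These functions are cocycles by Lemma
\ref{lF}, which proves the first claim.

By \eqref{phase}, every factor $\phi$ in \eqref{w2} shifts the argument of one
factor of $\Phi$. Writing $[l\prec k]$ for $1$ if $l\prec k$ and for $0$ otherwise,
we obtain
\begin{equation}\label{absorb}
\Psi_c^\prec=\Xi\,U_c\,Y_c^\prec
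\prod_{i,l}\Phi_{a_l}\bigl(t_i-z_l+p[l\prec c(i)]\bigr)
\prod_{i<i'}\Phi_{-2\eta}\bigl(t_i-t_{i'}+p[c(i')\prec c(i)]\bigr).
\end{equation}
Let $\varepsilon_c\in\{0,1\}^m$ be the indicator vector of $c^{-1}(j)$. Thus
$(t+p\varepsilon_c,z+p\delta_j)$ is obtained from $(t,z)$ by adding $p$ to all
variables of color $j$.

\begin{lemma}\label{lcyc}
For every coloring $c$,
\[
\Psi_c^{\first}(t+p\varepsilon_c,z+p\delta_j,\lambda)
=\Psi_c^{\last}(t,z,\lambda-2\eta\mu_j).
\]
\end{lemma}

\begin{proof}
We check that the two sides agree factor by factor in \eqref{absorb}.

Each phase factor has argument $x-y+p[l\prec k]$, where $x$ has color $k$ and $y$
has color $l$. It is the same on both sides because
\[
\delta_{kj}-\delta_{lj}+[l\prec k]_{\first}=[l\prec k]_{\last}.
\]
The factors $U_c$ and $Y_c^\prec$ depend only on differences of variables of equal
color and on the numbers $\lambda_k$. On both sides these numbers are
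\begin{equation}\label{lambdas}
\lambda_j=\lambda,\qquad
\lambda_k=\lambda-2\eta\mu_j-2\eta\sum_{l<k,\ l\neq j}\mu_l\quad(k\neq j),
\end{equation}
where for $\lambda_j$ on the right side we use $\sum_l\mu_l=0$. Finally, the
argument of $\xi$ changes by $-2a_jp+4\eta m_jp$ on the left and by the equal amount
$-2\eta\mu_jp$ on the right.
\end{proof}

Let $g_c(t)=\Psi_c^{\last}(t,z,\lambda-2\eta\mu_j)$, an element of $E(z;\xi)$.
Multiply Corollary \ref{cAB} by the scalar $\Phi\,\Xi$. Its first identity gives
$\Gamma_jB_j(z)\Psi=\sum_cg_c(t)e_c$. Its second identity, taken at $z+p\delta_j$
and combined with Lemma \ref{lcyc}, gives
$\Psi(t,z+p\delta_j,\lambda)=A_j(z+p\delta_j)\sum_cg_c(t-p\varepsilon_c)e_c$. Hence
\begin{equation}\label{exact}
\Psi(t,z+p\delta_j,\lambda)-\bigl(K_j(z)\Psi\bigr)(t,z,\lambda)
=A_j(z+p\delta_j)\sum_c\bigl(g_c(t-p\varepsilon_c)-g_c(t)\bigr)e_c.
\end{equation}
This identity of meromorphic functions can be restricted to any $(z,\lambda)$ at
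which the $R$-matrices are regular, since all other poles involve $t$. As $A_j$
preserves $V[0]$ and does not depend on $t$, the right side lies in
$DE(z;\xi)\otimes V[0]$. \qed

\begin{remark}
All functions of $t$ in \eqref{exact} lie in the one space $E(z;\xi)$. The
comparison of $E(z;\xi)$ with $E(z+p\delta_j;\xi)$ in
\cite[Proposition 23]{FTV} is therefore not required.
\end{remark}

\section{Bethe ansatz}\label{sba}

For $p=0$ the same comparison of terms yields the eigenfunctions of
\cite[Theorem 13]{FTV}. Let $z$ be generic, and put $H_j=A_j(z)\Gamma_jB_j(z)$.

\begin{thm}
Let $\kappa\in\C$, and let $t$ be a solution of
\begin{equation}\label{bae}
\prod_l\phi_{a_l}(t_i-z_l)\prod_{i'\neq i}\phi_{-2\eta}(t_i-t_{i'})
=e^{-4\eta\kappa},\qquad i=1,\dots,m,
\end{equation}
at which none of the theta functions on the left vanishes. Then
$\psi(\lambda)=e^{\kappa\lambda}\omega(t,z,\lambda)$ satisfies
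$H_j\psi=\epsilon_j\psi$ for all $j$, with
$\epsilon_j=e^{-2\kappa a_j}\prod_i\phi_{a_j}(t_i-z_j)^{-1}$.
\end{thm}

\begin{proof}
Let $\beta_i$ be the left side of \eqref{bae}. By \eqref{w2}, \eqref{lambdas} and
$\phi_a(x)\phi_a(-x)=1$,
\[
\omega_c^{\last}(t,z,\lambda-2\eta\mu_j)=\omega_c^{\first}(t,z,\lambda)
\prod_{i=1}^m\phi_{a_j}(t_i-z_j)^{-1}\prod_{i:\ c(i)=j}\beta_i.
\]
Since $e^{-2\eta\kappa\mu_j}e^{-4\eta\kappa m_j}=e^{-2\kappa a_j}$, it follows that
$\Gamma_j(e^{\kappa\lambda}\omega^{\last})
=\epsilon_je^{\kappa\lambda}\omega^{\first}$. Now apply Corollary \ref{cAB}.
\end{proof}

\section{Specialization of one variable}\label{sspec}

It remains to prove Proposition \ref{pR}. Fix $\nu\in\C$. Let $\Theta_m$ be the
space of symmetric entire functions $F(t_1,\dots,t_m)$ such that $F/\theta(t_i)^2$
has exponent $\nu$ in $t_i$ for every $i$. In particular $\Theta_0=\C$. For $k+l=m$
and $s,y\in\C$ put
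\begin{multline*}
P_{k,l}(t;s,y)=\sum_{|I|=k}\ \prod_{i\in I}\theta(t_i-y)\,\theta(t_i+y+\nu-2\eta l)\\
\times\prod_{i\notin I}\theta(t_i-s)\,\theta(t_i+s+\nu+2\eta k)
\prod_{i\in I,\ i'\notin I}\frac{\theta(t_i-t_{i'}+2\eta)}{\theta(t_i-t_{i'})},
\end{multline*}
where $I$ runs over subsets of $\{1,\dots,m\}$.

\begin{lemma}\label{lbasis}
The functions $P_{k,l}(\,\cdot\,;s,y)$, $k+l=m$, belong to $\Theta_m$. They form a
basis of it if
\begin{equation}\label{cond}
\theta(s-y+2\eta r)\,\theta(s+y+\nu+2\eta r)\neq0
\qquad\text{for all integers $r$ with $|r|<m$.}
\end{equation}
\end{lemma}

\begin{proof}
The last product has exponent $2\eta l$ in $t_i$ if $i\in I$, and $-2\eta k$
otherwise. So every term has the required quasi-periodicity. The sum is symmetric,
and its product with $D=\prod_{i<i'}\theta(t_i-t_{i'})$ is entire and antisymmetric.
This product therefore vanishes on the hyperplanes $t_i=t_{i'}$ and, by
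quasi-periodicity, on their lattice translates. These are all the zeros of $D$, and
they are simple. Hence $P_{k,l}$ is entire and lies in $\Theta_m$.

We prove the second claim by induction, starting from $P_{0,0}=1$. Let
$\rho:\Theta_m\to\Theta_{m-1}$ be the specialization $t_m=s$. Its kernel contains
the nonzero function
\[
P_{0,m}=\prod_i\theta(t_i-s)\,\theta(t_i+s+\nu).
\]
Conversely, if $\rho F=0$, then $F$ vanishes whenever some $t_i$ equals $s$ modulo
the lattice. So in each variable $F/P_{0,m}$ is an elliptic function with at most
one simple pole and no other poles, and it is constant. Thus
$\ker\rho=\C P_{0,m}$.

Now let $k\geq1$. Only the terms of $P_{k,l}$ with $m\in I$ survive at $t_m=s$. In
such a term, for each $i'\notin I$,
\[
\theta(t_{i'}-s)\,\frac{\theta(s-t_{i'}+2\eta)}{\theta(s-t_{i'})}
=\theta(t_{i'}-s-2\eta).
\]
Since $s+2\eta k=(s+2\eta)+2\eta(k-1)$, we get
\[
\rho P_{k,l}(\,\cdot\,;s,y)
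=\theta(s-y)\,\theta(s+y+\nu-2\eta l)\,P_{k-1,l}(\,\cdot\,;s+2\eta,y).
\]
Condition \eqref{cond} shows that the scalar factor is nonzero, and it implies the
same condition for $m-1$ and $s+2\eta$. By induction, $\rho$ maps the $P_{k,l}$
with $k\geq1$ to a basis of $\Theta_{m-1}$. Together with the basis $P_{0,m}$ of
$\ker\rho$, they form a basis of $\Theta_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pR}]
Fix $m$ and take $\nu=\lambda+2\eta m-z_1-z_2-a_1-a_2$. Multiply $\omega^{12}$ and
$\omega^{21}$ by $u\prod_i\theta(t_i-z_1-a_1)\,\theta(t_i-z_2-a_2)$. By \eqref{w1},
their coefficients of $e_k\otimes e_l$ become
\[
P_{k,l}(t;z_1-a_1,z_2+a_2)\qquad\text{and}\qquad P_{l,k}(t;z_2-a_2,z_1+a_1),
\]
respectively. By Lemma \ref{lbasis} both families lie in the same space $\Theta_m$,
and the first is a basis provided that
\[
\theta(z_1-z_2-a_1-a_2+2\eta r)\,\theta(\lambda-2a_1+2\eta(m+r))\neq0
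\qquad\text{for }|r|<m.
\]
This holds for generic $(z,\lambda)$, whatever $\eta,\Lambda_1,\Lambda_2$ are. So
exactly one matrix, independent of $t$, expresses the second family through the
first. This is \eqref{R} on the subspace of weight $\Lambda_1+\Lambda_2-2m$.

Evaluating \eqref{R} at $m+1$ generic points $t$ and applying Cramer's rule, we see
that the matrix is meromorphic in $(z,\lambda)$. The weight functions do not change
when all $t_i$ and $z_k$ are translated by the same amount. By uniqueness, the
matrix depends on $z$ only through $z_1-z_2$.
\end{proof}

\end{document}
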